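\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\x}{{\boldsymbol{x}}}
\newcommand{\y}{{\boldsymbol{y}}}
\newcommand{\z}{{\boldsymbol{z}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\zero}{{\boldsymbol{0}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\dist}{\operatorname{dist}}

\title[The cost of convexity]{The cost of convexity in multivariate
polynomial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find, up to $O(1/r)$ in the exponent, the rate at which convex $C^r$
functions of $d\ge2$ variables can be approximated by convex polynomials,
both on convex bodies and on $\R^d$ with Freud weights, in every $L_p$,
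$1\le p\le\infty$. On an interval, convexity can be preserved at the Jackson
rate $n^{-r}$. On a convex body in $\R^d$, for each $r\ge20$ we construct a
convex $C^r$ function whose uniform error is at least
$n^{-(r-2)-2/(r-12)-\eps}$ for all large $n$. The rate $n^{-(r-2)}$ is always
attainable, so convexity costs two derivatives, and no smaller loss is valid
for all $r$. For $r=3$ and $r=4$ we obtain the rates $n^{-7/3+\eps}$ and
$n^{-8/3+\eps}$, which pass the order $n^{-2}$ given by positive operators.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the rate of approximation of smooth convex
functions of several variables by convex polynomials. We treat two settings
at once. Throughout, the weight $W$ on $\R^d$ and the number $N=N(n)$ are
given by one of the following:
\begin{itemize}
\item[(F)] $W(\x)=W_\alpha(\x):=e^{-|\x|^\alpha}$ is a Freud weight,
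$\alpha>1$, and $N:=n^{1-1/\alpha}$;
\item[(K)] $W$ is the characteristic function of a convex body
$K\subset\R^d$, and $N:=n$.
\end{itemize}
In both cases, polynomials of degree $n$ approximate functions with $r$
bounded derivatives at the Jackson rate $N^{-r}$. We ask how much of this
rate survives when convexity has to be preserved.

On an interval nothing is lost. If a convex function can be uniformly
approximated by polynomials with error $O(n^{-r})$, then the same is possible
with polynomials convex on the interval; see \cite[Theorem~1.1]{KLS} and the
survey~\cite{KLPS}. On the real line with Freud weights, density of shape
preserving polynomials is due to Maizlish~\cite{Mai}, and quantitative
estimates to Leviatan and Lubinsky~\cite{LevLub}.

Much less is known for $d\ge2$. In the setting (F), Maizlish and
Prymak~\cite{MP} proved that convex polynomials are dense among convex
functions, and left the rate open. In the setting (K), Shvedov~\cite{Shv}
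obtained an estimate by the first modulus of continuity in 1981, see
also~\cite{KKM}. Recently Bondarenko, Prymak and Shevchuk~\cite{BPS} proved
an estimate by the second modulus on the ball, which gives the rate $n^{-2}$
for $C^2$ functions. Their proof uses positive operators, and such operators
saturate at this order. For $r>4$ there is a better bound, which is quite
crude: approximating the Hessian along with the function and adding a small
multiple of $|\x|^2$ gives the rate $n^{2-r}$. We will see that, in contrast
to the univariate case, this crude bound is asymptotically the truth.

Let $\Pi_{n,d}$ be the space of polynomials of total degree at most $n$ in
$d$ variables, and let $\Pi^{(2)}_{n,d}$ consist of those that are convex on
$\R^d$. For $1\le p\le\infty$, put
\begin{align*}
E_n(f)_{W,p}&:=\inf_{P\in\Pi_{n,d}}\|(f-P)W\|_{L_p(\R^d)},\\
E^{(2)}_n(f)_{W,p}&:=\inf_{P\in\Pi^{(2)}_{n,d}}\|(f-P)W\|_{L_p(\R^d)}.
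\end{align*}
For an integer $r\ge3$, we write $\CC^r$ for the class of convex functions
$f\in C^r(\R^d)$ whose partial derivatives of orders $2,\dots,r$ are bounded.

Our main result is the following.

\begin{theorem}\label{thm1}
Let $d\ge2$, $r\ge20$, and let $W$ be as in {\rm(F)} or {\rm(K)}. There
exists $f\in\CC^r$ such that for any $1\le p\le\infty$, any $\eps>0$ and all
sufficiently large $n$,
\begin{equation}\label{eq-lower}
E^{(2)}_n(f)_{W,p}\ge N^{-(r-2)-\frac{2+6/p}{r-12}-\eps}.
\end{equation}
In the case {\rm(K)}, this remains true if the polynomials are only required
to be convex on $K$.
\end{theorem}

It is complemented by direct estimates.

\begin{theorem}\label{thm2}
Let $d\ge1$, $r\ge3$, $1\le p\le\infty$, and let $W$ be as in {\rm(F)} or
{\rm(K)}. If $f\in\CC^r$, then
\begin{equation}\label{eq-upper1}
E_n(f)_{W,p}=O(N^{-r}),\qquad E^{(2)}_n(f)_{W,p}=O(N^{-(r-2)}),
\end{equation}
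and, for any $\eps>0$,
\begin{equation}\label{eq-upper2}
E^{(2)}_n(f)_{W,p}=O(N^{-(r+4)/3+\eps}).
\end{equation}
\end{theorem}

Together, the two theorems give the price of convexity. \emph{For any
$d\ge2$, any $p$ and any of the above weights, the smallest $\lambda$ such
that}
\[
E^{(2)}_n(f)_{W,p}=O(N^{\lambda-r})\quad
\textit{for all $r\ge3$ and all $f\in\CC^r$}
\]
\emph{is $\lambda=2$.} In the uniform norm, the best exponent for the class
$\CC^r$, $r\ge20$, lies between $r-2$ and $r-2+2/(r-12)$. The value
$\lambda=2$ does not change in the case (K) if both $f\in C^r(\R^d)$ and the
polynomials are required to be convex only on $K$, since the upper bound then
follows from Lemma~\ref{lem-sim} by adding a quadratic.

The estimates~\eqref{eq-upper1} are obtained by standard means.
Estimate~\eqref{eq-upper2} is of interest for $r=3$ and $r=4$, where it
improves on both $N^{-2}$ and $N^{2-r}$. To our knowledge, it is the first
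bound for these classes, $d\ge2$, that passes the saturation order.

We do not find the exact exponent for any single $r$. In particular, it
remains open whether the loss is strictly smaller than $2$ for every
$r\ge5$, and we have no reason to think that~\eqref{eq-upper2} or the
restriction $r\ge20$ is sharp.

Several ideas come from earlier work. Repairing a smooth function whose
second derivative is slightly negative is the principle of Shvedov's
univariate counterexample~\cite{Shv1}. We obtain global convexity by adding a
high power of $|\x|$, as in~\cite{Shv} and~\cite{MP}. The proof
of~\eqref{eq-upper2} uses the fact that the logarithmic Laplace transform of
a log-concave function is self-concordant in the sense of~\cite{NN}, which is
the observation behind the entropic barrier of Bubeck and Eldan~\cite{BE}.

Section~2 collects the auxiliary results. Theorems~\ref{thm1} and~\ref{thm2}
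are proved in Sections~3 and~4, each after an informal outline.

\section{Auxiliary lemmas}

Let $B(R):=\{\x\in\R^d:|\x|\le R\}$. We write $\partial_\bmu$ for the
derivative along a vector $\bmu$, and set
\[
|D^jg(\x)|:=\max_{|\bmu|=1}|\partial_\bmu^jg(\x)|,\qquad
\|D^jg\|_S:=\sup_{\x\in S}|D^jg(\x)|,
\]
omitting $S$ when $S=\R^d$. By polarization, $|D^jg|$ controls all partial
derivatives of order $j$. Positive constants $c$ and $C$ may depend on the
fixed data ($d$, $p$, $W$, $r$, $f$, $\eps$ and the orders of the derivatives
involved), but never on $n$ or on another parameter that tends to infinity.

The first lemma is a form of the simultaneous Jackson theorem.

\begin{lemma}[\cite{BBL}, simultaneous approximation]\label{lem-sim}
Let $s\ge2$, $g\in C^s(\R^d)$ and $\|D^sg\|\le1$. For any $R>0$ and $n\ge s$
there is $Q\in\Pi_{n,d}$ such that
\[
\|D^j(g-Q)\|_{B(R)}\le C(R/n)^{s-j},\qquad j=0,1,2,
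\]
where $C$ depends only on $d$ and $s$.
\end{lemma}

Theorem~1 of~\cite{BBL} gives this for $R=2$ and $g$ supported in $B(2)$. To
get the general case, subtract from $g(R\,\cdot)$ its Taylor polynomial of
degree $s-1$ at the origin, and multiply by a fixed smooth function that
equals $1$ on $B(1)$ and is supported in $B(2)$.

Next we pass from smooth convex functions to globally convex polynomials.

\begin{lemma}[Global convexification]\label{lem-poly}
Let $s\ge3$, and let $g\in C^s(\R^d)$ be convex with $\|D^2g\|\le B$ and
$\|D^sg\|\le B$. Then, for $n\ge2s$,
\[
E_n(g)_{W,p}\le CBN^{-s},\qquad E_n^{(2)}(g)_{W,p}\le CBN^{2-s},
\]
where $C$ does not depend on $g$.
\end{lemma}

\begin{proof}
We may assume that $B=1$, $g(\zero)=0$ and $\nabla g(\zero)=\zero$, so that
$|g(\x)|\le|\x|^2$. Let $m:=\lfloor n/2\rfloor$. In the case (F) put
$R:=4(4m)^{1/\alpha}$, and in the case (K) fix $R\ge1$ with
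$K\subset B(R/4)$. Then $R/m\le C/N$. The polynomial $V(\x):=(2|\x|/R)^{2m}$
satisfies
\begin{equation}\label{eq-V}
\|VW\|_{L_p(\R^d)}\le C4^{-m}.
\end{equation}
This is clear in the case (K). In the case (F) it follows from
$t^{2m}e^{-t^\alpha/2}\le(4m)^{2m/\alpha}=(R/4)^{2m}$, $t\ge0$.

Take $Q\in\Pi_{m,d}$ from Lemma~\ref{lem-sim}. On $B(R)$ we have
$|Q|\le CR^2$ and $|D^2Q|\le C_0$ with a constant $C_0$. Comparison with the
Chebyshev polynomial on lines through the origin
(\cite[(2.10), p.~101]{DL}) gives, for $|\x|\ge R$,
\[
|Q(\x)|\le CR^2(2|\x|/R)^m,\qquad |D^2Q(\x)|\le C_0(2|\x|/R)^m .
\]
Hence $|g-Q|\le CR^2V$ outside $B(R)$, and by~\eqref{eq-V},
\[
\|(g-Q)W\|_{L_p(\R^d)}\le C(R/m)^s+CR^24^{-m}\le CN^{-s}.
\]
Now let $\delta:=\|D^2(g-Q)\|_{B(R)}\le CN^{2-s}$ and
\[
P(\x):=Q(\x)+\delta|\x|^2+C_0R^2V(\x).
\]
The second term makes $P$ convex on $B(R)$. For $|\x|\ge R$ and $|\bmu|=1$,
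\[
R^2\partial_\bmu^2V(\x)\ge8m(2|\x|/R)^{2m-2}\ge(2|\x|/R)^m,
\]
so $\partial^2_\bmu P(\x)\ge0$ there as well. Thus $P\in\Pi_{n,d}^{(2)}$, and
$\|(P-Q)W\|_{L_p(\R^d)}\le CN^{2-s}$.
\end{proof}

The only property of polynomials needed for Theorem~\ref{thm1} is that each
differentiation costs a factor of $N$.

\begin{lemma}[Local Bernstein inequality]\label{lem-bern}
Let $I$ be a fixed closed cube, lying in the interior of $K$ in the case
{\rm(K)}. For any $j\ge0$ and $P\in\Pi_{n,d}$,
\[
\|D^jP\|_I\le Cn^{2d}N^j\|PW\|_{L_p(\R^d)}.
\]
\end{lemma}

\begin{proof}
Assume that $\|PW\|_{L_p(\R^d)}=1$, and fix $\x\in I$ and a unit vector
$\bmu$. On any cube $J$ of a fixed size we have
$\|P\|_{L_\infty(J)}\le Cn^{2d}\|P\|_{L_p(J)}$, because by Markov's
inequality $|P|$ is at least half of its maximum on a subcube of side
$cn^{-2}$. In the case (K), it follows that $|P(\x+t\bmu)|\le Cn^{2d}$ for
$|t|\le c$, and the classical Bernstein inequality finishes the proof.

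In the case (F), we have $W\ge e^{-(|t|/2+C)^\alpha}\ge ce^{-|t|^\alpha}$ on
the unit cube centered at $\x+t\bmu/2$. So the univariate polynomial
$\widetilde P(t):=P(\x+t\bmu/2)$ satisfies
$\|\widetilde PW_\alpha\|_{L_\infty(\R)}\le Cn^{2d}$. It remains to apply $j$
times the Markov--Bernstein inequality
\[
\|\widetilde P'W_\alpha\|_{L_\infty(\R)}\le
Cn^{1-1/\alpha}\|\widetilde PW_\alpha\|_{L_\infty(\R)},
\]
which holds for all univariate polynomials of degree at most $n$ when
$\alpha>1$, see \cite[Section~7]{Lub}.
\end{proof}

The following lemma is the source of our lower bound. In it, and in
Section~3, the coordinates in the plane are $(x,y)$, and the subscripts $x$
and $y$ denote partial derivatives.

\begin{lemma}[Positivity near a segment]\label{lem-seg}
Let $\nu\ge1$ and $s\ge5$ be integers, $\gamma>0$, and
$S:=[-1,1]\times[-1/\nu,1/\nu]$. Let $w\in C^s(S)$ satisfy $\|D^jw\|_S\le B$
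for $0\le j\le s$. Suppose that for each $x\in[-1,1]$ with
$\dist(\nu x,\Z)\ge1/4$ there is $t\in[0,\nu^{-2}]$ such that
\[
w_{xx}(x,t)\ge\gamma\quad\text{and}\quad w_{xx}(x,-t)\ge\gamma .
\]
Then
\[
\gamma\le C\bigl(\nu\|w\|_{L_1(S)}+B\nu^{2-s}\bigr),
\]
where $C$ depends only on $s$.
\end{lemma}

\begin{proof}
Cut $S$ into $\nu$ squares $J$ of side $2/\nu$. Comparing $w$ with its Taylor
polynomial of degree $s-1$ and using the equivalence of norms on
$\Pi_{s-1,2}$, we get
\[
\|D^jw\|_J\le C\nu^j\bigl(\nu^2\|w\|_{L_1(J)}+B\nu^{-s}\bigr),
\qquad 0\le j\le4.
\]
Put $M_j(x):=\max_{|y|\le1/\nu}|D^jw(x,y)|$ and
$\Delta:=\nu\|w\|_{L_1(S)}+B\nu^{-s}$. Summation over the squares gives
\begin{equation}\label{eq-M}
\int_{-1}^1M_j(x)\,dx\le C\nu^j\Delta,\qquad 0\le j\le4.
\end{equation}
Since $|w_{xx}(x,t)+w_{xx}(x,-t)-2w_{xx}(x,0)|\le Ct^2M_4(x)$, the hypothesis
implies
\begin{equation}\label{eq-axis}
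\gamma\le w_{xx}(x,0)+C\nu^{-4}M_4(x)\quad\text{if }\dist(\nu x,\Z)\ge1/4.
\end{equation}

Fix smooth nonnegative functions $\psi$ and $\sigma$ as follows. The function
$\psi$ is supported in $(-1,1)$ and equals $1$ on $[-1/2,1/2]$. The function
$\sigma$ is $1$-periodic, has mean $1$ and vanishes on $[-1/4,1/4]$. Then
$\int\psi(x)\sigma(\nu x)\,dx\ge1$. Multiply~\eqref{eq-axis} by
$\psi(x)\sigma(\nu x)$, integrate, and use~\eqref{eq-M} with $j=4$ to obtain
\[
\gamma\le\int\psi(x)w_{xx}(x,0)\,dx
+\int(\sigma(\nu x)-1)\psi(x)w_{xx}(x,0)\,dx+C\Delta.
\]
The first integral equals $\int\psi''(x)w(x,0)\,dx$, which is at most
$C\Delta$ by~\eqref{eq-M} with $j=0$. The function $\sigma-1$ has periodic
antiderivatives of all orders, so $s-2$ integrations by parts bound the
second integral by $CB\nu^{2-s}$.
\end{proof}

Our last lemma is needed only for~\eqref{eq-upper2}. It attaches to a convex
function a smooth field of ellipsoids on which the function is nearly affine.

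\begin{lemma}[Self-concordant regularization]\label{lem-Phi}
Let $0<\kappa,t\le1/2$, and let $u\in C^2(\R^d)$ satisfy
$\kappa\le\partial_\bmu^2u\le1$ for all unit vectors $\bmu$. There is
$\Phi\in C^\infty(\R^d)$ with positive definite Hessian $\nabla^2\Phi$ such
that, with $H:=t^{-1}\nabla^2\Phi$ and $|\bmu|_\x^2:=\bmu\cdot H(\x)\bmu$, we
have
\begin{itemize}
\item[(a)] $|\Phi-u|\le Ct\log\frac1{\kappa t}$ on $\R^d$;
\item[(b)] $|\bmu|_\x\le t^{-1/2}|\bmu|$;
\item[(c)] $|\partial_{\bmu_1}\cdots\partial_{\bmu_j}\Phi(\x)|\le
C_jt\,|\bmu_1|_\x\cdots|\bmu_j|_\x$ for all $j\ge2$;
\item[(d)] $|\Phi(\x+\y)-\Phi(\x)-\nabla\Phi(\x)\cdot\y|\le2t$ if
$|\y|_\x\le c_1$.
\end{itemize}
Here $C$ depends only on $d$, $C_j$ depends only on $j$, and $c_1>0$ is
absolute.
\end{lemma}

\begin{proof}
Let $u^*$ be the Legendre transform of $u$. The eigenvalues of its Hessian
lie in $[1,1/\kappa]$. Define
\[
\Phi(\x):=t\log\int_{\R^d}e^{(\x\cdot\bv-u^*(\bv))/t}\,d\bv .
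\]
The quantity $u^*(\bv)-\x\cdot\bv+u(\x)$ lies between
$\frac12|\bv-\nabla u(\x)|^2$ and $\frac1{2\kappa}|\bv-\nabla u(\x)|^2$.
Hence $\Phi-u$ lies between $\frac{dt}2\log(2\pi\kappa t)$ and
$\frac{dt}2\log(2\pi t)$, which gives (a).

Let $\bv$ be a random vector whose density is proportional to the above
integrand. This density is log-concave, and $t^{-1}\partial_\bmu^j\Phi(\x)$
is the $j$th cumulant of $X:=\bmu\cdot\bv/t$. In particular,
$|\bmu|_\x^2=\operatorname{Var}X>0$ for $\bmu\ne\zero$. The Brascamp--Lieb
inequality \cite[Theorem~4.1]{BL} gives
$\operatorname{Var}(\bmu\cdot\bv)\le t|\bmu|^2$, which is (b). By Borell's
lemma~\cite{Bor}, a linear functional $X$ of a log-concave random vector
satisfies
\[
\mathbb E|X-\mathbb EX|^j\le C_j(\operatorname{Var}X)^{j/2}.
\]
Expressing cumulants through central moments, we obtain (c) for
$\bmu_1=\dots=\bmu_j$. The general case follows by polarization.

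Finally, let $\y\ne\zero$ and $h(\tau):=|\y|_{\x+\tau\y}$. By (c),
$|(1/h)'|\le C_3/2$. So if $h(0)\le c_1:=\min\{1,1/C_3\}$, then $h\le2$ on
$[0,1]$, and (d) follows from Taylor's formula.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

We first describe the idea. It suffices to work in the plane. Fix a frequency
$\nu$ slightly higher than $N$, and let $b:=\nu^{2-r}$, which is the largest
height that a bump of width $1/\nu$ may have in the second derivative of a
function with bounded $r$th derivatives. We take $f=y^2+\varphi$, where
$\varphi$ is so small that convexity of $f$ reduces to positivity of
$\varphi_{xx}$. The main part of $\varphi_{xx}$ is the square $U$ of a
trigonometric polynomial whose frequencies are well below $\nu$. The zero set
of $U$ consists of horizontal chains of extremely thin ovals. Consecutive
ovals are separated by gaps of length about $1/\nu$, and the gaps occupy a
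proportion of about $1/\ell$ of the chain. In the middle of each gap
$U\ge b$, so we can subtract a bump of height $b$ there and keep $f$ convex.

Up to a negligible error in $f$, these bumps have the same effect as
subtracting a constant of order $b/\ell$ from $\varphi_{xx}$ everywhere,
including on the ovals. A convex polynomial has to make up this deficit on
the ovals. It cannot distinguish an oval from its axis, and it cannot
compensate inside the gaps. Hence the second derivative of its error has
average of order at least $b/\ell$ along a segment of fixed length, and the
error itself is at least of that order. The smoothness of $f$ permits the
choice $\ell=\nu^{2/(r-12)}$. To obtain one function for all $n$, we place
the constructions for different $\nu$ in disjoint horizontal strips.

We now give the complete argument.

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Step 1: the building block.} For a positive integer $k$, put
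\begin{gather*}
\ell:=4^k,\qquad \nu:=2^{(r-12)k},\qquad m:=\nu/\ell,\qquad q:=\nu/\ell^3,\\
b:=\nu^{2-r},\qquad \Lambda:=\nu^4/q^2,\qquad A:=b\ell^4\Lambda^2 .
\end{gather*}
As $r\ge20$, we have $\nu\ge\ell^4$, and $\ell\le q\le m\le\nu$ are integers.
Using $\nu^2=\ell^{r-12}$, one checks that
\begin{equation}\label{eq-par}
b\ell^4\Lambda=m^{2-r},\qquad b\le A=\ell^{-20}q^{-r},\qquad
\frac{(Aq)^2}{b/\ell}=\nu^{12-r}\ell^{27}\le\ell^{-5}.
\end{equation}
Define
\[
a(x):=\sin^2(\pi mx)-\sin^2\frac{\pi}{4\ell},\qquad
U(x,y):=36\,b\ell^4\bigl(\Lambda\sin^2(\pi qy)-a(x)\bigr)^2 .
\]
Fix an even smooth function $\omega\not\equiv0$ supported in $[-1/8,1/8]$,
with $0\le\omega\le1$, and let
\[
\beta(x):=\sum_{i\in\Z}\omega\bigl(\nu(x-i/m)\bigr).
\]
The function $\beta$ is even and $1/m$-periodic, $0\le\beta\le1$, and its
mean value is $\bar\beta=\ell^{-1}\int\omega$.

We need two properties of $U$. First, if $\beta(x)\ne0$, then
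$\dist(mx,\Z)\le1/(8\ell)$, so that
\[
-a(x)\ge\sin^2\frac{\pi}{4\ell}-\sin^2\frac{\pi}{8\ell}
=\sin\frac{3\pi}{8\ell}\,\sin\frac{\pi}{8\ell}\ge\frac1{6\ell^2}.
\]
Therefore
\begin{equation}\label{eq-gap}
U(x,y)\ge b\beta(x),\qquad (x,y)\in\R^2.
\end{equation}
Second, let $\dist(\nu x,\Z)\ge1/4$. Since $\nu=\ell m$, we have
$\dist(mx,\Z)\ge1/(4\ell)$, and so $0\le a(x)\le1$. Choose $t\in[0,1/(2q)]$
with $\Lambda\sin^2(\pi qt)=a(x)$. Then
$2qt\le\sin(\pi qt)\le\Lambda^{-1/2}=q\nu^{-2}$, whence
\begin{equation}\label{eq-oval}
0\le t\le\nu^{-2}\quad\text{and}\quad U(x,y_0\pm t)=0\quad
\text{for all }y_0\in q^{-1}\Z .
\end{equation}

Now set
\begin{gather*}
F(x,y):=\int_0^x(x-\tau)U(\tau,y)\,d\tau,\qquad
G(x):=b\int_0^x(x-\tau)(\bar\beta-\beta(\tau))\,d\tau,\\
\varphi_k(x,y):=F(x,y)-\tfrac14b\bar\beta x^2+G(x).
\end{gather*}
By~\eqref{eq-gap},
\begin{equation}\label{eq-xx}
(\varphi_k)_{xx}=U-b\beta+\tfrac12b\bar\beta\ge cb/\ell .
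\end{equation}

We estimate the derivatives of $\varphi_k$ for $|x|\le3$. The function $U$ is
a linear combination of the products $\cos(2\pi imx)\cos(2\pi jqy)$,
$0\le i,j\le2$. The coefficients with $i=0$ are at most $CA\le Cq^{-r}$ in
absolute value, and those with $i\ge1$ are at most
$Cb\ell^4\Lambda=Cm^{2-r}$. Integration twice in $x$ gains a factor $m^{-2}$
in the latter terms, so
\begin{equation}\label{eq-F}
|D^jF|\le C(q^{j-r}+m^{j-r}),\qquad j\ge0.
\end{equation}
The function $G'$ is odd, $1/m$-periodic and bounded by $Cb/\nu$. Hence $G$
is also $1/m$-periodic, and
\begin{equation}\label{eq-G}
|G|\le\frac{Cb}{\nu m},\qquad |G^{(j)}|\le C\nu^{j-r},\quad j\ge1.
\end{equation}
Consequently,
\begin{equation}\label{eq-phi}
|D^j\varphi_k|\le Cq^{j-r},\qquad 0\le j\le r.
\end{equation}
Moreover, $|U|\le CA$, $|U_y|\le CAq$ and $b\le A$, so
\begin{equation}\label{eq-xy}
|(\varphi_k)_x|\le CA,\qquad |(\varphi_k)_{xy}|\le CAq.
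\end{equation}

\emph{Step 2: the function $f$.} Let $J_k:=[1/(k+1),1/k]$, and let $J_k'$ be
the middle half of $J_k$. Choose a smooth function $\chi_k$ supported in the
interior of $J_k$, with $0\le\chi_k\le1$, $\chi_k=1$ on $J_k'$, and
$|\chi_k^{(j)}|\le Ck^{2j}\le Cq^j$. Fix a smooth function $\zeta$ supported
in $[-3,3]$ with $\zeta=1$ on $[-2,2]$. Fix also a smooth convex function
$\vartheta$ with $\vartheta=0$ on $[-1,1]$ and $\vartheta''(x)=1$ for
$|x|\ge2$. Define
\[
f(x,y):=y^2+\vartheta(x)+\zeta(x)\sum_{k\ge k_0}
\frac{\chi_k(y)^2}{k}\,\varphi_k(x,y).
\]
The terms of the series have disjoint supports. By~\eqref{eq-phi}, the
$C^r(\R^2)$-norm of the $k$th term, including the factor $\zeta$, is at most
$C/k$. So $f\in C^r(\R^2)$, its derivatives of orders $2,\dots,r$ are
bounded, and for large $k_0$ the Hessians of $f$ and $y^2+\vartheta(x)$
differ by at most $1$ in norm.

It follows that $f_{yy}\ge1$ everywhere, and that the Hessian of $f$ is
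positive semi-definite for $|x|\ge2$. The same is true if $y$ belongs to none
of the $J_k$, $k\ge k_0$, because all terms of the series then vanish to
second order. If $|x|\le2$ and $y\in J_k$, then by~\eqref{eq-xx}
and~\eqref{eq-xy},
\[
f_{xx}\ge\frac{c\chi_k^2b}{k\ell},\qquad
|f_{xy}|=\frac{\chi_k}{k}\,
\bigl|2\chi_k'(\varphi_k)_x+\chi_k(\varphi_k)_{xy}\bigr|
\le\frac{C\chi_kAq}{k}.
\]
The last relation in~\eqref{eq-par} shows that
$f_{xy}^2\le f_{xx}\le f_{xx}f_{yy}$ when $k_0$ is large. Thus $f$ is convex.
We regard $f$ as a function on $\R^d$ of the first two coordinates, and then
$f\in\CC^r$.

\emph{Step 3: the lower bound.} Let $I:=[-1,1]^d$. In the case (K), an affine
change of variables allows us to assume that $I$ lies in the interior of $K$.
In both cases $W\ge c$ on $I$. Let $P\in\Pi_{n,d}$ be convex on $I$, and put
$\delta:=\|(f-P)W\|_{L_p(\R^d)}$. We may assume that $\delta\le1$, and then
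$\|PW\|_{L_p(\R^d)}\le C$. Let $g(x,y)$ be the average of $P$ over the last
$d-2$ coordinates in $[-1,1]^{d-2}$ (so $g=P$ if $d=2$). Using
Lemma~\ref{lem-bern}, on the square $[-1,1]^2$ we have
\begin{equation}\label{eq-g}
g_{xx}\ge0,\qquad |D^jg|\le Cn^{2d}N^j\quad(j\ge0),\qquad
\|f-g\|_{L_p([-1,1]^2)}\le C\delta.
\end{equation}

Fix $\eta>0$, and let $k$ be the smallest integer for which
$\nu\ge N^{1+\eta}$. For large $n$ we have $k_0\le k\le C\log N$ and
$\nu\le CN^{1+\eta}$. The rectangle $[-1,1]\times J_k'$ contains at least
$cq/k^2$ disjoint strips
\[
S=[-1,1]\times[y_0-1/\nu,\,y_0+1/\nu],\qquad y_0\in q^{-1}\Z.
\]
On one of them, $\|f-g\|_{L_p(S)}\le C(k^2/q)^{1/p}\delta$. For this strip,
H\"older's inequality gives
\begin{equation}\label{eq-strip}
\nu\|f-g\|_{L_1(S)}\le C(k^2\nu/q)^{1/p}\delta\le Ck^2\ell^{3/p}\delta.
\end{equation}

On $S$ we have $f=y^2+\varphi_k/k$. Consider there the function
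\[
w:=g-f+\frac Gk=g-y^2-\frac1k\Bigl(F-\frac14b\bar\beta x^2\Bigr).
\]
Its second derivative in $x$ is
\[
w_{xx}=g_{xx}-\frac Uk+\gamma,\qquad
\gamma:=\frac{b\bar\beta}{2k}\ge\frac{cb}{k\ell}.
\]
So $w_{xx}\ge\gamma$ wherever $U=0$. By~\eqref{eq-oval}, the function
$w(x,y_0+y)$ satisfies the hypotheses of Lemma~\ref{lem-seg} for any $s\ge5$.
By~\eqref{eq-F} and~\eqref{eq-g}, we can take $B=C(n^{2d}N^s+m^s)$, and then
\[
B\nu^{2-s}\le C\nu^2\bigl(n^{2d}N^{-\eta s}+\ell^{-s}\bigr).
\]
Up to constant factors, $n$, $N$ and $\ell$ are fixed positive powers of
$\nu$. We can therefore fix $s$, independently of $n$, so that
$B\nu^{2-s}\le C\nu^{-r}=Cb\nu^{-2}$. Now Lemma~\ref{lem-seg}, \eqref{eq-G}
and~\eqref{eq-strip} yield
\[
\frac{b}{k\ell}\le C\Bigl(k^2\ell^{3/p}\delta+\frac b{\nu m}
+\frac b{\nu^2}\Bigr).
\]
Since $\nu\ge\ell^4$, the last two terms can be absorbed by the left-hand
side for large $n$. Recalling that $\ell=\nu^{2/(r-12)}$, we arrive at
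\[
\delta\ge ck^{-3}b\ell^{-1-3/p}\ge
c(\log N)^{-3}N^{-(1+\eta)\left(r-2+\frac{2+6/p}{r-12}\right)}.
\]
For sufficiently small $\eta$ and all large $n$, this
implies~\eqref{eq-lower}. Only the convexity of $P$ on $I$ was used, so the
last assertion of the theorem is proved as well.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

The estimates~\eqref{eq-upper1} are Lemma~\ref{lem-poly} with $s=r$. By the
same lemma, for~\eqref{eq-upper2} it is enough to approximate $f$ by a convex
function that is smooth at a scale $1/M$ slightly coarser than $1/N$.

We split $f$ into a smooth part and a remainder of size $M^{-r}$, and average
over the ellipsoids of Lemma~\ref{lem-Phi}, with $t=M^{-2}$, shrunk by a
factor $\rho$. Ignore logarithms, and measure second derivatives in the norm
$|\cdot|_\x$. Then the averaging creates a convexity defect $\rho t$, because
the ellipsoids vary, and discarding the averaged remainder creates a defect
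$\rho^{-2}M^{-r}$. The two are equal for $\rho=M^{-(r-2)/3}$. Both are
repaired by mixing in $\Phi$ with weight $\rho$, at the cost
$\rho t=M^{-(r+4)/3}$.

\begin{proof}[Proof of~\eqref{eq-upper2}]
We may assume that $\|D^2f\|\le1/2$. For large $M$, put
\[
t:=M^{-2},\quad \rho:=M^{-(r-2)/3},\quad L:=\log M,\quad
u(\x):=f(\x)+\tfrac12M^{-r}|\x|^2 .
\]
Let $\Phi$, $H$ and $|\cdot|_\x$ be given by Lemma~\ref{lem-Phi} with
$\kappa=M^{-r}$. Fix a smooth compactly supported function $\Omega$ with
integral $1$ and vanishing moments of orders $1,\dots,r-1$. Let $u_0$ be the
convolution of $u$ with $M^d\Omega(M\,\cdot)$, and let $u_1:=u-u_0$. Then
\begin{equation}\label{eq-split}
|u_1|\le CM^{-r},\qquad \|D^ju_0\|\le CM^{j-2},\quad j\ge2.
\end{equation}

Fix a smooth function $\phi\ge0$ on $\R$ that vanishes on $[1,\infty)$ and
satisfies $\int_{\R^d}\phi(|\z|^2)\,d\z=1$. For a continuous function $v$,
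define
\begin{align*}
Tv(\x)&:=\int v\bigl(\x+\rho H(\x)^{-1/2}\z\bigr)\phi(|\z|^2)\,d\z
=\int v(\x+\y)\,\Gamma(\x,\y)\,d\y,\\
\Gamma(\x,\y)&:=\rho^{-d}\sqrt{\det H(\x)}\;\phi\bigl(|\y|_\x^2/\rho^2\bigr).
\end{align*}
The operator $T$ is positive and reproduces affine functions. The second
formula shows that it does not depend on the choice of linear coordinates.

Fix $\x_0$, and let $l$ be the affine function tangent to $\Phi$ at $\x_0$.
By parts (a) and (d) of Lemma~\ref{lem-Phi},
\begin{equation}\label{eq-flat}
|(u-l)(\x_0+\y)|\le CtL\quad\text{if }|\y|_{\x_0}\le c_1.
\end{equation}
We claim that for any vector $\bmu$,
\begin{align}
|Tu(\x_0)-u(\x_0)|&\le C\rho tL,\label{eq-T1}\\
\partial_\bmu^2Tu(\x_0)&\ge-C\rho tL\,|\bmu|_{\x_0}^2,\label{eq-T2}\\
|\partial_\bmu^2Tu_1(\x_0)|&\le C\rho t\,|\bmu|_{\x_0}^2,\label{eq-T3}\\
\int|\partial_\bmu^j\Gamma(\x_0,\y)|\,d\y&\le C|\bmu|_{\x_0}^j,\qquad j\ge0,
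\label{eq-T4}
\end{align}
where $\Gamma$ is differentiated in its first argument.

These statements are invariant under linear changes of coordinates. So we may
prove them in coordinates in which $H(\x_0)$ is the identity matrix and
$|\cdot|_{\x_0}$ is the Euclidean norm. By part (c) of Lemma~\ref{lem-Phi},
every derivative of $H$ at $\x_0$ is then bounded by a constant, and the same
holds for $H^{-1/2}$ and $\sqrt{\det H}$. This gives~\eqref{eq-T4} at once.
It also shows that the second derivatives of $\x\mapsto\Gamma(\x,\y-\x)$ at
$\x_0$ are bounded by $C\rho^{-d-2}$ and vanish for $|\y-\x_0|>\rho$. Since
$Tu_1(\x)=\int u_1(\y)\Gamma(\x,\y-\x)\,d\y$ and $\rho^{-2}M^{-r}=\rho t$, we
obtain~\eqref{eq-T3}.

Next, $u-l$ is convex, so~\eqref{eq-flat} implies that
$|\nabla(u-l)|\le CtL$ on the ball of radius $c_1/2$ about $\x_0$. For large
$M$ we have $\rho\le c_1/2$, and~\eqref{eq-T1} follows. Finally, we
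differentiate the first formula for $T(u-l)$ twice. The term containing the
Hessian of $u$ is nonnegative, so
\[
\partial_\bmu^2Tu(\x_0)\ge\rho\int\nabla(u-l)(\x_0+\rho\z)\cdot
\bigl(\partial_\bmu^2H^{-1/2}\bigr)(\x_0)\,\z\;\phi(|\z|^2)\,d\z,
\]
which gives~\eqref{eq-T2}. The claim is proved, and we return to the original
coordinates.

Let $\theta:=C_*\rho L$ with a large constant $C_*$. Then $\theta<1$ for
large $M$. Define
\[
g:=(1-\theta)Tu_0+\theta\Phi .
\]
We have $Tu_0=Tu-Tu_1$ and $\partial_\bmu^2\Phi(\x)=t|\bmu|_\x^2$.
Hence~\eqref{eq-T2} and~\eqref{eq-T3} show that $g$ is convex if $C_*$ is
large enough. By \eqref{eq-split}, \eqref{eq-T1} and part (a) of
Lemma~\ref{lem-Phi},
\[
|g-u|\le C(\rho tL+M^{-r}+\theta tL)\le CM^{-(r+4)/3}L^2,
\]
and therefore
\begin{equation}\label{eq-fg}
\|(f-g)W\|_{L_p(\R^d)}\le CM^{-(r+4)/3}L^2 .
\end{equation}

It remains to bound the derivatives of $g$ of order $s\ge2$. Parts (b) and
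(c) of Lemma~\ref{lem-Phi} give $\|D^s\Phi\|\le CM^s$. When estimating
$D^sTu_0(\x_0)$, we may subtract from $u_0$ its tangent affine function at
$\x_0$. If $|\y|_{\x_0}\le\rho$, then by~\eqref{eq-flat},
\[
M^{-r}|\y|^2\le u(\x_0+\y)+u(\x_0-\y)-2u(\x_0)\le CtL\le C.
\]
So, after the subtraction, \eqref{eq-split} yields
$|D^ju_0(\x_0+\y)|\le CM^{j+r}$ for all $j\ge0$ and all such $\y$. We apply
the Leibniz rule to the second formula for $Tu_0$, and use~\eqref{eq-T4}
together with $|\bmu|_{\x_0}\le M|\bmu|$. This gives
$|D^sTu_0(\x_0)|\le CM^{s+r}$. Thus $\|D^sg\|\le CM^{s+r}$ for every
$s\ge2$.

By Lemma~\ref{lem-poly} and~\eqref{eq-fg},
\[
E_n^{(2)}(f)_{W,p}\le CM^{-(r+4)/3}\log^2M+CM^{s+r}N^{2-s}.
\]
Take $M:=N^{1-\eta}$, with $\eta\in(0,1)$ so small that the first term is
$O(N^{-(r+4)/3+\eps})$. The second term is at most $CN^{r+2-\eta s}$, which
is $O(N^{-r})$ for a sufficiently large fixed $s$. This
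proves~\eqref{eq-upper2}.
\end{proof}

\end{document}
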